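\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calo}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[1]{\par\medskip\noindent{\bf Step #1:}\ }

\begin{document}

\begin{center}
{\LARGE\bf Flat affine complex manifolds with\\[2mm]
persistent non-flat subvarieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
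{\bf Abstract.}
A complex manifold is called {\bf flat affine} if its complex
structure is parallel for some flat torsion-free connection.
Abasheva and Verbitsky asked whether a compact flat affine manifold
always has a finite cover which deforms to a flat affine manifold
with only flat affine subvarieties. They asked the same question
for locally homogeneous manifolds. We show that both answers are
negative in each dimension $n\geq 3$. For $n\geq 5$ our examples
are solvmanifolds of algebraic dimension zero, such that every
deformation in the large of every finite cover is fibred in
abelian surfaces.
\end{quote}

\tableofcontents

\section{Introduction}

In this paper all subvarieties are closed, reduced and irreducible.
A flat affine manifold is {\bf complete} if it is a quotient of
$\C^n$ by a group of affine maps. A compact complex manifold is
{\bf locally homogeneous} if it has the form $\Gamma\backslash G$,
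where $\Gamma$ is a lattice in a real Lie group $G$ with a
left-invariant complex structure. A {\bf deformation in the large}
of $M$ is a manifold joined to $M$ by a finite chain of
biholomorphisms and smooth paths of complex structures.
This includes all fibres of a smooth proper holomorphic family
with connected base which contains $M$.

An abelian variety has many subvarieties, but its very general
deformation has no proper ones of positive dimension. Similarly,
the subvarieties of a very general Hopf manifold are flat affine.
Flatness also holds for the minimal subvarieties of
Oeljeklaus--Toma manifolds (\cite{OVV}). These examples led
Abasheva and Verbitsky to the following two questions
(\cite[Questions 1.1 and 1.2]{AV}).

\begin{question}\label{Q1}
Let $M$ be a compact flat affine complex manifold. Can some finite
cover of $M$ be deformed to a flat affine manifold whose
subvarieties are all flat affine?
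\end{question}

\begin{question}\label{Q2}
Let $M$ be a compact locally homogeneous complex manifold. Can some
finite cover of $M$ be deformed to a locally homogeneous manifold
whose subvarieties are all locally homogeneous submanifolds?
\end{question}

They answered Question \ref{Q2} affirmatively for nilmanifolds with
an abelian hypercomplex structure, using the twistor family.
We prove that in general both answers are negative, even for
manifolds without non-constant meromorphic functions.

\begin{theorem}\label{main}
For each $n\geq 5$ there is a compact complex $n$-manifold $M_0$
which is complete flat affine, is locally homogeneous, and has
algebraic dimension zero, with the following property.
Every deformation in the large $M_1$ of a finite cover of $M_0$
admits a holomorphic submersion whose fibres are abelian surfaces.
In particular, each point of $M_1$ lies on a smooth curve of genus
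at least two, and on a singular curve.
\end{theorem}

\noindent{\bf Proof:} Section \ref{S_subvar}. \qed

\medskip

If meromorphic functions are allowed, nilmanifolds suffice.

\begin{theorem}\label{nil}
For each $n\geq 3$ there is a complete flat affine complex
nilmanifold of dimension $n$ such that every deformation in the
large of each of its finite covers contains a singular hypersurface.
\end{theorem}

\noindent{\bf Proof:} Section \ref{S_subvar}. \qed

\medskip

For Question \ref{Q1} the bound $n\geq 3$ is optimal
(Remark \ref{surfaces}).

To prove such statements one has to control an entire deformation
class, which is done in Theorem \ref{large}. We follow the method
used by Catanese for complex tori (\cite{Cat}): we keep track of
closed holomorphic 1-forms and integrate them. Rollenske extended
this method to a class of nilmanifolds which includes those of
Theorem \ref{nil} (\cite{Rol}). Thus the nilpotent case of
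Theorem \ref{large} is not new; we include it because the same
argument covers it.

The solvable case is new. Our manifolds are bundles of abelian
surfaces with hyperbolic monodromy. Over an elliptic curve such
bundles were studied by Nakamura (\cite{Nak}), and a small
deformation can destroy the fibration. This happens when the flat
line bundle given by an eigenvalue of the monodromy is
holomorphically trivial. We take as the base a Heisenberg
nilmanifold of indefinite signature. On such a base, and on all of
its deformations, this line bundle has no sections
(Lemma \ref{vanishing}).

\section{The examples}

\subsection{Heisenberg manifolds}

Fix $m\geq 2$ and signs $\varepsilon_1,\dots,\varepsilon_m$, and put
$H(z,z')=\sum\varepsilon_jz_j\bar z'_j$. For
$(a,b)\in\C^m\times\C$ consider the affine map of $\C^m\times\C$
\[
(z,w)\mapsto\bigl(z+a,\ w+H(z,a)+\tfrac12H(a,a)+b\bigr).
\]
These maps form a two-step nilpotent group $N$, with the product
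\[
(a,b)(a',b')=(a+a',\ b+b'+i\Im H(a',a))
\]
and the centre $\{a=0\}$. It acts simply transitively, and we
identify it with $\C^{m+1}$ by the orbit of the origin. This gives
$N$ a left-invariant complex structure. The homomorphism
$(a,b)\mapsto\Re b$ becomes the function
$y=\Re w-\frac12H(z,z)$. The left-invariant $(1,0)$-forms are
spanned by $dz_1,\dots,dz_m$ and $\varphi_0=2i\,\partial y$, and
\begin{equation}\label{structure}
d\varphi_0=\omega:=i\sum\varepsilon_j\,dz_j\wedge d\bar z_j,
\qquad \Im\varphi_0=dy.
\end{equation}

\begin{definition}
A {\bf Heisenberg manifold} is a quotient $X$ of $N$ by a lattice
acting on the left.
\end{definition}

A lattice in $N$ meets the centre in a lattice
(\cite[Chapter II]{Rag}). Hence $X$ is a principal elliptic bundle
over an $m$-dimensional complex torus $A$.

\begin{lemma}\label{H1X}
Let $X$ be a Heisenberg manifold. Then $\dim H^1(X,\calo)=m+1$,
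and the product map $\Lambda^2H^1(X,\calo)\to H^2(X,\calo)$ is
injective.
\end{lemma}

\begin{proof}
The first direct image of $\calo_X$ on $A$ is trivial, so the
Leray sequence gives $\dim H^1(X,\calo)\leq m+1$. By
\eqref{structure}, the forms
$d\bar z_1,\dots,d\bar z_m,\bar\varphi_0$ are
$\bar\partial$-closed. Their product is conjugate to a holomorphic
volume form, hence it is not $\bar\partial$-exact. Therefore the
exterior algebra on these forms injects into $H^*(X,\calo)$.
\end{proof}

\begin{lemma}\label{vanishing}
Assume that $H$ is indefinite. Let $X=\Gamma'\backslash N$ be a
Heisenberg manifold, and $h:N\to\R$ a continuous homomorphism
which is non-zero on the centre. Then the flat line bundle on $X$
with monodromy $e^h$ has no non-zero holomorphic sections.
\end{lemma}

\begin{proof}
A section is a holomorphic function $s$ on $N$ such that
$s(\gamma x)=e^{h(\gamma)}s(x)$ for $\gamma\in\Gamma'$.
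The function $|s|e^{-h}$ descends to $X$. If $s\neq0$, it has a
positive maximum. Near this point $\log|s|$ is pluriharmonic, so
$i\partial\bar\partial h\geq0$ at this point. However, $h$ is the
sum of a non-zero multiple of $y$ and a real linear function of
$z$. Thus $i\partial\bar\partial h$ is a non-zero multiple of
$\omega$, which has eigenvalues of both signs everywhere.
\end{proof}

\subsection{Bundles of abelian surfaces}

We treat two cases simultaneously.

\begin{description}
\item[The nilpotent case.] The form $H$ is positive definite,
and $E=0$, $\Lambda_0=0$.
\item[The solvable case.] The form $H$ is indefinite, and
$E=E_+\oplus E_-=\C\oplus\C$, with coordinates $u_+,u_-$.
The group $N$ acts on $E_\pm$ by the real scalar $e^{\pm y}$.
\end{description}

Let $e^{\pm c}$ be the eigenvalues of
$B=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$.
In the solvable case, choose a real matrix $P$ with
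$PBP^{-1}=\operatorname{diag}(e^c,e^{-c})$ and put
$\Lambda_0=P(\Z[i]^2)\subset E$. In both cases, choose a lattice
$\Delta\subset\C^m$ on which $\Im H$ takes integer values, and put
\[
G=N\ltimes E,\qquad
\Gamma_0=\{(a,b):\ a\in\Delta,\ b\in c\Z+i\Z\}\ltimes\Lambda_0 .
\]
The group $G$ acts simply transitively on $\C^{m+1}\times E$ by
complex affine maps, and $\Gamma_0$ is a cocompact lattice in $G$.
Therefore $M_0=\Gamma_0\backslash G$ is complete flat affine and
locally homogeneous. Its dimension is $m+1$ in the nilpotent case
and $m+3$ in the solvable case.

From now on $\Gamma\subset\Gamma_0$ is any subgroup of finite
index, and $M=\Gamma\backslash G$. Put $\Lambda=\Gamma\cap E$,
let $\Gamma_X$ be the image of $\Gamma$ in $N$, and let
\[
\pi:M\to X=\Gamma_X\backslash N
\]
be the projection. Its fibre is $E/\Lambda$. Denote by
$U\subset H^1(M,\R)$ the span of the classes of $\Re dz_j$ and
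$\Im dz_j$. This is a rational subspace, being the pullback of
$H^1(A,\R)$. We also regard $\omega$ as a non-degenerate element
of $\Lambda^2U$.

\begin{claim}\label{topology}
We have $H^1(M,\R)=U\oplus\R[dy]$, so $b_1(M)=2m+1$. The map
$\pi^*$ is injective on real cohomology. The kernel of the product
map $\Lambda^*U\to H^*(M,\R)$ is the ideal generated by $\omega$.
\end{claim}

\begin{proof}
For $X$ in place of $M$, the first and the last statements follow
from \eqref{structure}, since the cohomology of a nilmanifold is
computed by invariant forms (\cite{Nom}). In the solvable case the
monodromy has no invariants in $E^*$, so $H^1(M,\R)=H^1(X,\R)$.
The closed form
$du_+\wedge d\bar u_+\wedge du_-\wedge d\bar u_-$ descends to $M$
and has non-zero integral over the fibres. Hence $\pi^*$ is
injective.
\end{proof}

\begin{definition}
A complex structure on the real vector space $E$ is {\bf split}
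if it preserves $E_+$ and $E_-$.
\end{definition}

The following is the classical construction of a polarization on
a surface with real multiplication.

\begin{lemma}\label{RM}
In the solvable case, $E/\Lambda$ is an abelian surface for every
split complex structure on $E$.
\end{lemma}

\begin{proof}
The operator $\operatorname{diag}(e^c,e^{-c})$ makes
$\Lambda\otimes\Q$ a two-dimensional vector space over
$K=\Q(\sqrt5)$. The planes $E_\pm$ correspond to the two real
embeddings $t\mapsto t_\pm$ of $K$. A non-zero $K$-bilinear
alternating form $\beta$ on $\Lambda\otimes\Q$ induces area forms
$\beta_\pm$ on $E_\pm$. For $t\in K$, the rational form
$\operatorname{Tr}_{K/\Q}(t\beta)=t_+\beta_++t_-\beta_-$ has type
$(1,1)$. It is positive when $t_+$ and $t_-$ have suitable signs,
and all four pairs of signs occur.
\end{proof}

\subsection{The algebraic dimension}

\begin{proposition}\label{a0}
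In the solvable case, $\Delta$ can be chosen so that $M_0$
contains no divisors. Then $M_0$ has algebraic dimension zero.
\end{proposition}

\begin{proof}
Take $\Gamma=\Gamma_0$ and $\Delta=g(\Z[i]^m)$, where $g$ is a
very general element of the real symplectic group of $\Im H$.
The conjugates of the complex structure of $\C^m$ generate this
group. Hence a 2-form which has type $(1,1)$ for all of them is
proportional to $\omega$. Every other rational class has type
$(1,1)$ only for $g$ in a proper real analytic subset. Thus each
rational $(1,1)$-class on $A=\C^m/\Delta$ is a multiple of the
indefinite form $\omega$. The class of an effective divisor on a
torus is non-zero and semipositive, so $A$ has no divisors.

The elliptic fibre of $X\to A$ is Poincar\'e dual to a multiple of
the exact form $\omega^m$. Therefore no divisor of $X$ dominates
$A$, and $X$ has no divisors either.

It follows that a divisor in $M_0$ must dominate $X$. It cuts a
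non-zero effective divisor on a general fibre of $\pi$. The class
of the latter is monodromy invariant, hence lies in
$E_+^*\otimes E_-^*\subset\Lambda^2E^*$. Such a class has zero
product with the K\"ahler form
$i\,du_+\wedge d\bar u_++i\,du_-\wedge d\bar u_-$, a contradiction.
\end{proof}

\section{Heisenberg systems}

\subsection{Closed holomorphic forms and their limits}

We now consider arbitrary complex structures $I$ on the smooth
manifold $M$. Let $W_I$ be the space of closed holomorphic 1-forms
on $(M,I)$. Pluriharmonic functions on $M$ are constant, so
$W_I\oplus\overline W_I$ injects into $H^1(M,\C)$. We identify
these forms with their classes. Since $b_1(M)=2m+1$, the exact
sequence
\begin{equation}\label{exact}
0\to W_I\to H^1(M,\C)\to H^{0,1}(M,I)
\end{equation}
gives, for every $I$,
\begin{equation}\label{bounds}
\dim W_I\leq m,\qquad h^{0,1}(M,I)\geq m+1.
\end{equation}

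\begin{remark}\label{elliptic}
We write $I_k\to I$ for $C^\infty$-convergence, and pass to
subsequences without changing the notation. We shall use the
following standard consequence of elliptic estimates.
Let $s_k$ be $I_k$-holomorphic tensors of a fixed type, possibly
with coefficients in a fixed flat line bundle. If the $s_k$ are
bounded in $L^2$, then a subsequence converges smoothly to an
$I$-holomorphic tensor. The same compactness holds for
$L^2$-bounded $(1,0)$-forms whose differentials converge smoothly.
\end{remark}

\begin{definition}
A {\bf Heisenberg system} on $(M,I)$ consists of a basis
$\theta_1,\dots,\theta_m$ of $W_I$ and a $(1,0)$-form $\varphi$
such that
\begin{description}
\item[(i)] $W_I\subset U_\C$, and
$\omega=i\sum\varepsilon_j[\theta_j]\wedge[\bar\theta_j]$
in $\Lambda^2U_\C$;
\item[(ii)]
$d\varphi=i\sum\varepsilon_j\,\theta_j\wedge\bar\theta_j$.
\end{description}
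The forms are not required to be pointwise independent.
\end{definition}

\begin{lemma}\label{limit}
Let $I_k\to I$, and assume that each $I_k$ has a Heisenberg
system. Then, along a subsequence, these systems can be chosen to
converge smoothly to a Heisenberg system for $I$.
\end{lemma}

\begin{proof}
Fix an $L^2$-metric. Orthonormal bases of $W_{I_k}$ converge to
$m$ orthonormal elements of $W_I$, which form a basis by
\eqref{bounds}. Therefore $W_{I_k}\to W_I$ and
$U_\C=W_I\oplus\overline W_I$. The non-degenerate form $\omega$
has type $(1,1)$ for this decomposition, with the same signature
as before. Hence the bases $\theta^{(k)}_j$ satisfying (i) can be
chosen to converge.

The form $\varphi_k$ is determined modulo $W_{I_k}$; choose it
orthogonal to $W_{I_k}$. If $\|\varphi_k\|\to\infty$, then
$\varphi_k/\|\varphi_k\|$ converges to a non-zero closed
$(1,0)$-form orthogonal to $W_I$, which is absurd. So the
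$\varphi_k$ are bounded, and they converge by
Remark \ref{elliptic}.
\end{proof}

\subsection{The development map}

By (ii), the form $\Im\varphi$ is closed. The next lemma shows
that its class never degenerates.

\begin{lemma}\label{nondeg}
For any Heisenberg system, $[\Im\varphi]\notin U$.
\end{lemma}

\begin{proof}
Since $U$ is rational, integration of the $\theta_j$ gives a
holomorphic map $f:M\to A_I$ to an $m$-dimensional complex torus.
We have $d\varphi=f^*\omega$, where $\omega$ is a constant
$(1,1)$-form on $A_I$. For reasons of type,
$\theta_1\wedge\dots\wedge\theta_m$ is not divisible by $\omega$
in $\Lambda^*U_\C$. By Claim \ref{topology} it is a non-zero form
on $M$. Therefore $f$ is surjective.

Suppose that $[\Im\varphi]\in U$. Subtracting from $\varphi$ an
element of $W_I$, we may assume that $\Im\varphi=dg$ for a real
function $g$. Then $\varphi=2i\,\partial g$ and
$2i\,\bar\partial\partial g=f^*\omega$. In particular, $g$ is
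constant on each component of a smooth fibre of $f$. Averaging over
the components, we obtain a bounded smooth function $g_A$ on the
set of regular values of $f$, with
$2i\,\bar\partial\partial g_A=\omega$. The critical values form a
proper analytic subset, and bounded pluriharmonic functions extend
across such subsets. Applying this to the difference between $g_A$
and a local potential of $\omega$, we see that $g_A$ extends
smoothly to $A_I$. Then $\omega$ is exact on $A_I$, a contradiction.
\end{proof}

\begin{proposition}\label{develop}
A Heisenberg system on $(M,I)$ determines a Heisenberg manifold
$X_I$, identified with $X$ by an automorphism of $N$, and a
surjective holomorphic map $p:(M,I)\to X_I$ homotopic to $\pi$.
The critical points of $p$ are the zeros of the non-zero
holomorphic form
\[
\Theta=\theta_1\wedge\dots\wedge\theta_m\wedge\varphi .
\]
If a sequence of systems converges smoothly, so do the maps
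$p:M\to X$ and the complex structures on $X$.
\end{proposition}

\begin{proof}
The forms $\theta_j,\varphi$ satisfy the Maurer--Cartan equations
\eqref{structure} of $N$. Hence there is a unique map
$D:\widetilde M\to N$ which takes a fixed base point to the
identity and satisfies $D^*dz_j=\theta_j$,
$D^*\varphi_0=\varphi$. It is holomorphic, and equivariant for a
homomorphism $\rho:\Gamma\to N$.

Let $\gamma\in\Gamma$ satisfy $y(\gamma)\neq0$. The commutators
$[\gamma,[\gamma,\lambda]]$, $\lambda\in\Lambda$, form a subgroup
of finite index in $\Lambda$. Since $N$ is two-step nilpotent and
torsion-free, $\rho$ vanishes on $\Lambda$. By Maltsev's theorem
(\cite[Chapter II]{Rag}), the induced homomorphism
$\Gamma_X\to N$ extends to an endomorphism $\bar\rho$ of $N$.
By Lemma \ref{nondeg}, the classes of $\Re\theta_j$, $\Im\theta_j$
and $\Im\varphi$ form a basis of $H^1(M,\R)$. This means that
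$\bar\rho$ is bijective on $N/[N,N]$, so it is an automorphism.

Put $X_I=\rho(\Gamma)\backslash N$, identify it with $X$ by
$\bar\rho$, and let $p$ be induced by $D$. The maps $p$ and $\pi$
agree on fundamental groups and $X$ is aspherical, so they are
homotopic. By Claim \ref{topology}, $p^*$ is non-zero on the top
cohomology of $X$. Hence $p$ is surjective. The form $\Theta$ is
the pullback of a holomorphic volume form of $X_I$, and it is
non-zero by Sard's theorem. The last statement follows from the
continuous dependence of $D$ and $\bar\rho$ on the system.
\end{proof}

\begin{remark}\label{choice}
Two Heisenberg systems for the same $I$ differ by a constant linear
substitution, which comes from a holomorphic automorphism of $N$.
The corresponding maps $p$ differ by a biholomorphism of the
targets.
\end{remark}

\section{Deformations in the large}

Suppose that the map $p$ of Proposition \ref{develop} is a
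submersion whose fibres are complex tori. The fundamental group of
a fibre is $\Lambda$. Therefore each fibre defines a complex
structure on $E=\Lambda\otimes\R$, up to the monodromy. Split
complex structures commute with the monodromy, so for them there is
no ambiguity.

\begin{definition}
A complex structure $I$ on $M$ is {\bf fibred} if it has a
Heisenberg system, $p$ is a submersion, and the fibres of $p$ are
complex tori which all define the same split complex structure on
$E$. In the nilpotent case this means that $p$ is a biholomorphism.
\end{definition}

By Remark \ref{choice}, this does not depend on the system.
The original complex structure is fibred, with the system
$(dz_j,\varphi_0)$ and $p=\pi$.

\begin{theorem}\label{large}
Let $I_t$, $t\in[0,1]$, be a smooth path of complex structures on
$M$. If $I_0$ is fibred, then so are all $I_t$.
\end{theorem}

\begin{proof}
The set of $t$ for which $I_t$ is fibred is open by
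Proposition \ref{open} and closed by Proposition \ref{closed}.
\end{proof}

\begin{remark}\label{bundles}
In the solvable case, let $L$ be the flat line bundle on $X_I$ with
monodromy $e^y$. An automorphism of $N$ preserves the centre, so
Lemma \ref{vanishing} gives
\begin{equation}\label{nosections}
H^0(X_I,L^r)=0\qquad\text{for all integers } r\neq0.
\end{equation}
If $I$ is fibred, both $R^1p_*\calo$ and the bundle of Lie algebras
of the fibres are isomorphic to $L\oplus L^{-1}$. In particular, in
both cases a fibred complex structure has trivial canonical bundle.
\end{remark}

\subsection{Small deformations}

\begin{proposition}\label{open}
Let $I$ be fibred and $I_k\to I$. Then $I_k$ is fibred for all
large $k$.
\end{proposition}

\begin{proof}
It suffices to show that every such sequence has a subsequence of
fibred structures.

\step{1}
By Remark \ref{bundles}, $H^0(X_I,R^1p_*\calo)=0$. The Leray
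sequence shows that $p^*$ is bijective on $H^{0,1}$ and injective
on $H^{0,2}$. By Lemma \ref{H1X}, $h^{0,1}(M,I)=m+1$, and the
product map
\begin{equation}\label{cup}
\Lambda^2H^{0,1}\to H^{0,2}
\end{equation}
is injective for $I$. Semicontinuity and \eqref{bounds} give
$h^{0,1}(M,I_k)=m+1$ for large $k$. Then \eqref{exact} implies
\begin{equation}\label{quotient}
\dim W_{I_k}=m,\qquad H^{0,1}(M,I_k)=H^1(M,\C)/W_{I_k}.
\end{equation}

\step{2}
We show that \eqref{cup} is injective for $I_k$ when $k$ is large.
Choose a convergent sequence of Hermitian metrics. Since $h^{0,1}$
is constant, orthonormal bases $\alpha^{(k)}_j$ of harmonic
$(0,1)$-forms converge to such a basis for $I$. Suppose that there
are relations
\[
\sum_{j<l}a^{(k)}_{jl}\,\alpha^{(k)}_j\wedge\alpha^{(k)}_l
=\bar\partial\beta_k,\qquad \sum_{j<l}|a^{(k)}_{jl}|^2=1.
\]
We may assume that $\bar\partial^*\beta_k=0$ and that $\beta_k$ is
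orthogonal to the harmonic forms. If $\|\beta_k\|\to\infty$,
elliptic estimates show that $\beta_k/\|\beta_k\|$ converges to a
non-zero harmonic form orthogonal to all harmonic forms. This is
impossible. Hence the $\beta_k$ are bounded and converge. In the
limit we get a non-trivial relation for $I$, contrary to Step 1.

\step{3}
The element $\omega\in\Lambda^2H^1(M,\C)$ maps to zero in
$H^2(M,\C)$, hence in $H^{0,2}(M,I_k)$. By Step 2 and
\eqref{quotient}, its image in $\Lambda^2(H^1(M,\C)/W_{I_k})$
vanishes. In other words,
\[
\omega=\sum_{j=1}^m w_j\wedge v_j,
\]
where the $w_j$ form a basis of $W_{I_k}$ and $v_j\in H^1(M,\C)$.
Since $\omega$ is a non-degenerate element of $\Lambda^2U_\C$, the
$2m$ vectors $w_j,v_j$ form a basis of $U_\C$. Therefore
$U_\C=W_{I_k}\oplus\overline W_{I_k}$, and $\omega$ has no
$(0,2)$-part for this decomposition. Being real, it has type
$(1,1)$. Its signature is the same as for $I$, because
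$W_{I_k}\to W_I$. This gives a basis $\theta^{(k)}_j$
satisfying (i).

By Claim \ref{topology}, the $(1,1)$-form
$i\sum\varepsilon_j\theta^{(k)}_j\wedge\bar\theta^{(k)}_j$ equals
$d\eta$ for some 1-form $\eta$. The $(0,1)$-part of $\eta$ is
$\bar\partial$-closed. By \eqref{quotient}, it is the $(0,1)$-part
of a closed form $\eta'$. Then $\varphi_k=\eta-\eta'$ satisfies
(ii). Thus $I_k$ has a Heisenberg system.

\step{4}
By Lemma \ref{limit} and Proposition \ref{develop}, we may assume
that $p_k\to p$. Hence $p_k$ is a submersion for large $k$. This
finishes the proof in the nilpotent case.

In the solvable case the fibres of $p_k$ are complex surfaces
diffeomorphic to the 4-torus. Every such surface is a complex torus
(\cite{BHPV}). Let $\mathcal F_k\subset\Lambda\otimes\calo$ be the
kernel of the projection to the Lie algebras of the fibres. It is
a holomorphic subbundle of rank two over $X_{I_k}$. Consider its
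Pl\"ucker embedding
\[
\det\mathcal F_k\to\Lambda^2(\Lambda\otimes\calo)
=L^2\oplus(E_+\otimes_\R E_-\otimes_\R\calo)\oplus L^{-2}.
\]
The middle summand is trivial. For $I$, one of its four
coordinates gives an isomorphism $\det\mathcal F\cong\calo$.
By continuity the same is true for $I_k$. Now \eqref{nosections}
shows that the components in $L^{\pm2}$ vanish, and the middle
component is constant because $X_{I_k}$ is compact. A decomposable
bivector in $(E_+\otimes_\R E_-)_\C$ is the product of a vector in
$(E_+)_\C$ and a vector in $(E_-)_\C$. Hence all fibres of $p_k$
define the same split complex structure.
\end{proof}

\subsection{Limits}

To exclude singular fibres in the limit, we use an observation of
Conner and Raymond (\cite{CR}): a circle action with a fixed point
has null-homotopic orbits.

\begin{proposition}\label{closed}
Let $I_k$ be fibred and $I_k\to I$. Then $I$ is fibred.
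\end{proposition}

\begin{proof}
By Lemma \ref{limit} and Proposition \ref{develop}, $I$ has a
Heisenberg system, $p_k\to p$, and $\Theta_k\to\Theta\neq0$.

\step{1}
Let $\Omega_k$ be holomorphic volume forms on $(M,I_k)$ of norm
one. They converge to a non-zero holomorphic form $\Omega$. After
normalization, the dual polyvectors converge to a non-zero
holomorphic section of the anticanonical bundle. Its pairing with
$\Omega$ is a non-zero holomorphic function, hence a non-zero
constant. Therefore $\Omega$ has no zeros.

In the nilpotent case $\Theta$ is a non-zero multiple of $\Omega$.
Then $p$ is a covering which is bijective on fundamental groups,
and we are done. From now on we consider the solvable case.

\step{2}
Let $\widehat M\to M$ and $\widehat X\to X$ be the infinite cyclic
covers defined by $y$. The maps $p_k$ and $p$ lift to proper maps
$\widehat M\to\widehat X$. The monodromy is trivial over
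$\widehat X$, so the real torus $T=E/\Lambda$ acts holomorphically
on $(\widehat M,I_k)$ by translations along the fibres. For
$v\in E$, let $\xi^{(k)}_v$ be the corresponding holomorphic vector
field. If $v\in E_+$ or $v\in E_-$, it descends to a vector field
on $M$ with coefficients in a fixed flat line bundle.

We claim that these twisted fields are bounded in $L^2$. Let
$x\in\widehat M$ lie over a regular value of $p$. The fibres $F_k$
of $p_k$ through $x$ converge smoothly to the fibre $F$ of $p$
through $x$. The surface $F$ is diffeomorphic to the 4-torus, hence
is a complex torus. Orthonormal bases of holomorphic 1-forms on
$F_k$ converge to a basis of holomorphic 1-forms on $F$, which is a
coframe. The field $\xi^{(k)}_v$ is characterized on $F_k$ by
\[
\alpha(\xi^{(k)}_v)=\langle[\alpha],v\rangle
\qquad\text{for all }\alpha\in H^0(F_k,\Omega^1).
\]
Hence the sequence $\xi^{(k)}_v(x)$ is bounded. If the $L^2$-norms
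were unbounded, the normalized fields would converge to a non-zero
holomorphic section vanishing at all such $x$. These points form a
non-empty open set, so this is impossible.

Consequently, $\xi^{(k)}_v\to\xi_v$ for all $v\in E$. Fix non-zero
vectors $v_\pm\in E_\pm$. For $v\in E_\pm$, the field $\xi^{(k)}_v$
is a constant complex multiple of $\xi^{(k)}_{v_\pm}$, because
$I_k$ is fibred.

\step{3}
The fields $\xi_v$ are annihilated by $dp$, and the lift of $p$ is
proper. Hence they are complete, and their flows are the limits of
the flows of $\xi^{(k)}_v$. We obtain a holomorphic action of $T$
on $(\widehat M,I)$. Its orbit maps are homotopic to those for
$I_k$, so they are injective on $\pi_1(T)=\Lambda$.

This action is locally free. Indeed, a stabilizer of positive
dimension is a closed subgroup of $T$, so it contains a circle.
The orbits of that circle would be null-homotopic.

In particular, $\xi_{v_\pm}\neq0$. Passing to the limit, we see that
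$\xi_v$ is a constant complex multiple of $\xi_{v_\pm}$ for each
$v\in E_\pm$. At each point the fields $\xi_v$ span a real vector
space of dimension four. Therefore the bivector
$\xi_{v_+}\wedge\xi_{v_-}$ has no zeros.

\step{4}
The bivectors $\xi^{(k)}_{v_+}\wedge\xi^{(k)}_{v_-}$ descend to
$M$. They span the vertical direction of $p_k$, so
\[
\Omega_k(\xi^{(k)}_{v_+},\xi^{(k)}_{v_-},\,\cdot\,)=c_k\Theta_k
\]
for holomorphic functions $c_k$ on $M$, that is, for constants.
By Steps 1 and 3, the left-hand side converges to a form without
zeros. Since $\Theta_k\to\Theta\neq0$, the constants $c_k$ converge,
and $\Theta$ has no zeros. Thus $p$ is a submersion. Its fibres are
complex tori, and the constant linear relations found in Step 3
show that they all define the same split complex structure on $E$.
\end{proof}

\section{Subvarieties which survive all deformations}
\label{S_subvar}

\noindent{\bf Proof of Theorem \ref{main}:}
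Take the solvable case with $m=n-3$, and choose $\Delta$ as in
Proposition \ref{a0}. Then $M_0$ is complete flat affine, is locally
homogeneous, and has algebraic dimension zero. A connected finite
cover of $M_0$ is one of the manifolds $M$ considered above.
By Theorem \ref{large}, any deformation in the large $M_1$ of $M$
is biholomorphic to $(M,I)$ with $I$ fibred. By Lemma \ref{RM}, the
fibres of $p$ are abelian surfaces.

By Bertini's theorem, an abelian surface contains a smooth ample
curve, whose genus is at least two by adjunction. It also contains
an irreducible singular curve: take a general member of a
sufficiently ample linear system with an assigned double point.
The translates of these curves pass through every point.

A singular curve is not a submanifold. A smooth curve of genus at
least two has a tangent bundle of non-zero degree. Hence it is
neither flat affine nor a quotient of a Lie group by a lattice.
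This answers Questions \ref{Q1} and \ref{Q2} for $M_0$. \qed

\medskip

\noindent{\bf Proof of Theorem \ref{nil}:}
Take the nilpotent case with $m=n-1$. By Theorem \ref{large}, any
deformation in the large $M_1$ of a finite cover of $M_0$ is a
Heisenberg manifold $\Gamma'\backslash N$. It is a principal
elliptic bundle over a torus $A'=\C^m/\Delta'$. The commutator
subgroup of $\Gamma'$ is discrete, so a positive multiple of $\Im H$
takes integer values on $\Delta'$. Since $H$ is positive definite,
$A'$ is an abelian variety. As $m\geq2$, it contains an irreducible
singular hypersurface, obtained as above. Its preimage in $M_1$ is
again irreducible and singular. \qed

\begin{remark}\label{surfaces}
For surfaces, the answer to Question \ref{Q1} is positive.
By \cite{IKO}, a compact flat affine surface is finitely covered by
a torus, a primary Kodaira surface, a primary Hopf surface, an Inoue
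surface, or an elliptic bundle with odd first Betti number over a
curve of genus at least two. A torus deforms to a torus without
curves. On the other surfaces in this list every irreducible curve
is a smooth elliptic curve (\cite{BHPV}), and so is flat affine.
\end{remark}

\end{document}
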